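\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fix}{\operatorname{Fix}}

\begin{document}

\title{\bf Observing the Symmetry of Attractors\\ at Every Parameter Value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the symmetry that a typical equivariant observation of an
attractor displays. For any compact Lie group, we prove that further,
accidental symmetry has infinite codimension if the attractor meets infinitely
many group orbits and is observed in at least two dimensions. Consequently, in a
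generic family of equations with any finite number of parameters, a fixed linear
projection produces no accidental symmetry for any such exponentially attracting
attractor at any parameter value. For finite groups we also find the sharp bound
on how much an observed set may overlap its conjugates.
\end{abstract}

\section{Introduction}

A sequence of projected pictures is often the first evidence that an attractor
has changed its symmetry. Such evidence can be false. Suppose that a system with
a reflection symmetry has an asymmetric sink. As a parameter varies, the image of
the sink may cross the mirror line of the picture, although nothing happens in
phase space. No small change of the equations or of the projection removes the
crossing. Thus a projection that is reliable for a generic attractor need not be
reliable along a generic family.

Schenker and Swift \cite[Theorem 2.6]{SS} proved the following for a finite group
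and an equivariant linear projection $\phi$ onto a representation $V$. Let $A$ be
a compact set which is equal to or disjoint from each of its conjugates. Suppose
that the instantaneous symmetry of $A$ is the isotropy of a point of $A$, and also
of a point of $V$. Then $\phi(\psi(A))$ has the symmetry of $A$ for an open dense
set of equivariant maps $\psi$. They noticed accidents at isolated parameter
values for a finite Poincar\'e section, and expected these to be rare for chaotic
attractors.

Our main result, Theorem~\ref{main}, bounds the size of the set of accidents.
With its companions, it goes beyond the theorem of \cite{SS} in four ways.
\begin{enumerate}
\item We find the symmetry of the typical picture for \emph{every} $V$. The
sufficient condition becomes a necessary and sufficient one.
\item For infinite attractors seen in at least two dimensions, accidents have
\emph{infinite codimension}. One observable therefore serves all members of any
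finite-dimensional family of such attractors. This extends to compact Lie groups.
\item Genericity can be placed on the \emph{equations}. The projection stays
fixed, and the conclusion holds at every parameter value
(Theorem~\ref{dynamics}).
\item For a single set and a finite group, disjointness from conjugates can be
replaced by a sharp bound on the dimension of the overlap
(Theorem~\ref{overlap}).
\end{enumerate}

The other closest result is that of Ashwin and Nicol \cite{AN}, who observe one
attractor by a generic nonlinear map into a representation isotropy equivalent to
the phase space. The symmetry detectives of \cite{BDG,GN} average an observable
over the attractor, rather than examining its image. More recently, Lin et al.\
\cite{Lin} described the isotropy of the images of \emph{individual points} under
generic equivariant maps for compact Lie groups. We know of no earlier
infinite-codimension or all-parameter theorem for the symmetry of the image set.

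Several tools are borrowed. Pushing a radially extreme point of the picture
outward is the idea of \cite{SS}. Polynomial perturbations, with conditions
counted against dimensions, come from \cite{SYC}. Our treatment of ties between
maxima is modelled on the study of singular sets of convex functions \cite{AAC}.
The new step is an alternative: a falsely symmetric picture either has many
independent ties, or lies in an algebraic hypersurface with few parameters.

The rest of this section gives definitions and the result for equations.
Section~2 contains the theory. Section~3 shows why the hypotheses are there and
applies the results to rings of oscillators.

\subsection{Group actions and symmetries of sets}

Let $\Gamma$ be a compact Lie group, possibly finite, acting orthogonally on
finite-dimensional real spaces $M$ and $V$. An \emph{observable} is a locally
Lipschitz equivariant map $M\to V$. The isotropy of a point $x$ is $\Sigma(x)$.
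The \emph{average} and \emph{instantaneous} symmetries of a set $A$ are
\[
\Sigma(A)=\{\gamma:\gamma A=A\},\qquad
T(A)=\{\gamma:\gamma x=x\text{ for all }x\in A\}.
\]
Note that $T(A)$ is normal in $\Sigma(A)$. Observed sets $A\subset M$ are always
nonempty and compact, and $d_H$ is the Hausdorff distance between them. Every
observable maps $A$ into
\[
W(A)=\fix_V(T(A))=\{v\in V:\gamma v=v\text{ for all }\gamma\in T(A)\}.
\]
A point $x\in A$ is \emph{regular} if $\Sigma(x)=T(A)$, and then $\Gamma x$ is a
\emph{regular orbit} of $A$. We say that $A$ satisfies the \emph{dichotomy} if,
for each $\gamma$, either $\gamma A=A$ or $\gamma A\cap A=\emptyset$. In that case
\begin{equation}\label{dich}
A\cap\Gamma x=\Sigma(A)x\qquad\text{for all }x\in A .
\end{equation}

\subsection{Dynamical systems}

Write $f^t$ for the iterates of an equivariant $C^1$ map, or the flow of an
equivariant $C^1$ vector field, on $M$. As in \cite{SS}, an \emph{attractor} is a
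compact Liapunov stable set $A$ that attracts a neighborhood and equals
$\omega(x)$ for some $x\in A$. Equivalently, $A=\omega(x)$ for some $x\in A$, and
$d_H(f^tU,A)\to0$ for some compact neighborhood $U$ of $A$, hence for every
smaller one.

We say that $A$ has \emph{rate} $c>0$ if $d_H(f^tU,A)\le Ce^{-ct}$ for some $U$
and $C$. It is \emph{exponentially attracting} if it has some rate. Hyperbolic
attractors are examples, but we never assume hyperbolicity. A \emph{cycle} is a
periodic orbit of a vector field, stable or not.

\begin{lemma}\label{attr}
An attractor or cycle $A$ satisfies the dichotomy and has a regular point. If it
meets infinitely many group orbits, it has infinitely many regular orbits.
\end{lemma}
\begin{proof}
Two cycles that meet are equal. For attractors we follow \cite{CG}. If $\gamma A$
meets $A$, the dense trajectory of $\gamma A$ enters the basin of $A$, so
$\gamma A\subseteq A$. An isometry of a compact set into itself is onto, so
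$\gamma A=A$.

Now let $A=\omega(x)$ with $x\in A$. Each point $y$ on the forward trajectory of
$x$ has $\omega(y)=A$, so $\Sigma(y)\le T(A)$ and $y$ is regular. These points are
dense in $A$, and a finite union of group orbits is closed.
\end{proof}

\subsection{Forced symmetry}

Some symmetries appear in every picture of $A$ in $V$.

\begin{defn}
The \emph{forced symmetries} of $A$ are $T_V(A)=T(W(A))$ and
\[
\Sigma_V(A)=\{\gamma\in\Gamma:\gamma v\in\Sigma(A)v\text{ for all }v\in W(A)\}.
\]
An observable $\phi$ \emph{reads $A$ correctly} if
$\Sigma(\phi(A))=\Sigma_V(A)$ and $T(\phi(A))=T_V(A)$. Otherwise it
\emph{misreads} $A$.
\end{defn}

\begin{lemma}\label{forced}
\begin{enumerate}
\item[(a)] For every observable, $\Sigma_V(A)\subseteq\Sigma(\phi(A))$ and
$T_V(A)\subseteq T(\phi(A))$.
\item[(b)] If $T(A)$ is an isotropy subgroup of $V$, then
$\Sigma_V(A)=\Sigma(A)$ and $T_V(A)=T(A)$.
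\item[(c)] If $\Gamma$ is finite, then $\Sigma_V(A)=\Sigma(A)\,T_V(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\phi(A)\subseteq W(A)$. If $\gamma\in\Sigma_V(A)$ and $x\in A$, then
$\gamma\phi(x)\in\Sigma(A)\phi(x)\subseteq\phi(A)$. So $\gamma$ maps the compact
set $\phi(A)$ into, hence onto, itself.

(b) Take $v$ with $\Sigma(v)=T(A)$. Then $v\in W(A)$, so $T_V(A)=T(A)$. If
$\gamma v=\sigma v$ with $\sigma\in\Sigma(A)$, then
$\gamma\in\sigma T(A)\subseteq\Sigma(A)$.

(c) If $\gamma\in\Sigma_V(A)$, the finitely many subspaces
$\{v:\gamma v=\sigma v\}$, $\sigma\in\Sigma(A)$, cover $W(A)$. One of them must
contain $W(A)$, and then $\gamma\in\sigma T_V(A)$. The converse is clear.
\end{proof}

Under the hypothesis of (b), a correct reading shows the true symmetries of $A$.

\subsection{Projections which preserve symmetry along families}

Fix $1\le r\le\infty$ and $k\ge0$. Let $\mathcal X$ be the space of $C^r$ maps
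$F:M\times\R^k\to M$ that are equivariant in the first variable. It is a
separable Fr\'echet space in the compact-open $C^r$ topology. We regard
$f_\lambda=F(\cdot,\lambda)$ either as a family of maps or as a family of vector
fields.

\begin{theorem}\label{dynamics}
Let $\phi$ be an equivariant linear map of $M$ onto $V$. There is a residual set
of $F\in\mathcal X$ with the following property. For every $\lambda\in\R^k$, the
map $\phi$ correctly reads every exponentially attracting attractor and every
cycle $A$ of $f_\lambda$ such that
\begin{equation}\label{large}
A\text{ meets infinitely many group orbits}\quad\text{and}\quad\dim W(A)\ge2 .
\end{equation}
If $k=0$, exponential attraction is not needed. If $k=0$ and $\Gamma$ is finite,
then $\phi$ correctly reads every attractor, without condition \eqref{large}.
\end{theorem}

For example, let $\Gamma$ be finite, and let $V$ be faithful with $\dim V\ge2$.
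In a generic family of differential equations, the projection then shows the true
symmetry of every nonconstant, exponentially attracting attractor with
$T(A)=\mathbf 1$, with no exceptional parameter values.

\section{Theory}

\subsection{Polynomial observables}

Let $\PP_d$ be the space of equivariant polynomial maps $M\to V$ of degree at
most $d$, with any Euclidean norm. Throughout this section $\phi$ is an
observable, and $\phi_p=\phi+p$ for $p\in\PP_d$.

We use these standard facts about representations of compact groups. The
invariant polynomials separate orbits and are generated by finitely many
homogeneous ones. The equivariant polynomial maps form a finitely generated
module over them \cite[Ch.~XII]{GSS}.

\begin{lemma}\label{interp}
There is an integer $\beta=\beta(\Gamma,M,V)$ with the following property. If
$x_1,\dots,x_n\in M$ lie in distinct group orbits, $w_i\in\fix_V(\Sigma(x_i))$
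and $d\ge n\beta$, then some $u\in\PP_d$ has $u(x_i)=w_i$ for all $i$. For finite
$\Gamma$ one can take $\beta=|\Gamma|$.
\end{lemma}
\begin{proof}
The rule $\gamma x_i\mapsto\gamma w_i$ defines a continuous equivariant function
on the union of the orbits. If $\Gamma$ is finite, interpolate it at these at
most $n|\Gamma|$ points and average over $\Gamma$.

In general, polynomial approximation and averaging show that the values at $x_i$
of equivariant polynomial maps form a dense subspace of $\fix_V(\Sigma(x_i))$,
and so fill it. Let $\beta$ bound the degrees of the generators of the invariants
and of the module. Some real linear combination of the module generators equals
$w_i$ at $x_i$. For each $j\ne i$, multiply it by an affine function of a
generating invariant which is $1$ at $x_i$ and $0$ at $x_j$. Then sum over $i$.
\end{proof}

\subsection{Sets of large codimension}

For a separable metric space $Y$, let $\dim Y$ be its packing dimension: the
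infimum, over countable covers of $Y$, of the supremum of the upper box
dimensions of the pieces \cite{Fal}. It is at least the Hausdorff dimension, is
stable under countable unions, and is subadditive under products. Locally
Lipschitz maps do not increase it, and $\alpha$-H\"older maps multiply it by at
most $1/\alpha$. Families $\F$ of compact sets carry the metric $d_H$.

A set $S\subseteq\PP_d$ has \emph{codimension at least $s$} if it is empty or
$\dim S\le\dim\PP_d-s$. A set of positive codimension is both Lebesgue null and
meager.

\begin{lemma}\label{cone}
Let $Z$ and $Y$ be separable metric spaces, and let $z\mapsto(y,p)$ map $Z$ to
$Y\times\PP_d$. Suppose that for each $z_0\in Z$ there is a linear surjection
$\ell:\PP_d\to\R^n$ such that
\begin{equation}\label{coneeq}
\ell(p'-p)=O(\operatorname{dist}(y,y'))+o(|p'-p|)\qquad\text{as }z,z'\to z_0 .
\end{equation}
Then the set of values of $p$ has codimension at least $n-\dim Y$.
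\end{lemma}
\begin{proof}
Let $\pi$ be the orthogonal projection onto $\ker\ell$. There is a constant $c$
with $|u|\le|\pi u|+c|\ell u|$ for all $u$. By \eqref{coneeq}, on some
neighborhood of $z_0$,
\[
|p'-p|\le 2|\pi p'-\pi p|+C\operatorname{dist}(y,y').
\]
The values of $p$ on this neighborhood are thus a Lipschitz image of a subset of
$Y\times\ker\ell$. Countably many such neighborhoods cover $Z$.
\end{proof}

The next two lemmas treat the two sides of our alternative. First, a picture
rarely lies in a hypersurface from a small family.

\begin{lemma}\label{algebraic}
Let all $A\in\F$ have the same group $T(A)=T$ and at least $n$ regular orbits.
Put $W=\fix_V(T)$ and let $d\ge n\beta$. Let $Q_\omega$ be polynomials on $W$ of
bounded degree, whose coefficients are locally Lipschitz functions of $\omega$ in
a separable metric space $\Omega$. Then
\[
\{p\in\PP_d:\ Q_\omega\not\equiv0\text{ and }Q_\omega|_{\phi_p(A)}=0
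\text{ for some }A\in\F,\ \omega\in\Omega\}
\]
has codimension at least $n-\dim\F-\dim\Omega$.
\end{lemma}
\begin{proof}
Take such $A,\omega,p$. Choose regular points of $A$ in $n$ distinct group
orbits, and neighborhoods $O_1,\dots,O_n$ of them from a countable base of $M$.
We make these so small that the sets $\Gamma O_i$ are disjoint and every point of
$O_i$ fixed by $T$ has isotropy exactly $T$. This is possible because nearby
isotropy groups are conjugate to subgroups of $T$ \cite[II.5]{Bre}, and $T$ is
not isomorphic to a proper closed subgroup of itself.

For each $i$, take a multi-index $\alpha_i$ of maximal length such that
$Q_{i,\omega}=\partial^{\alpha_i}Q_\omega$ is a nonzero polynomial vanishing on
$\phi_p(A\cap O_i)$. It is not constant, so one of its first derivatives is a
nonzero polynomial. By maximality there is $a_i\in A\cap O_i$ with
$\nabla Q_{i,\omega}(\phi_p(a_i))\ne0$.

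There are only countably many choices of the $O_i$ and $\alpha_i$, so we may fix
them. Let $Z$ be the set of tuples $z=(A,\omega,p,a_1,\dots,a_n)$ with the
properties just obtained, and let $y=(A,\omega)$. Using the data of a point
$z_0\in Z$, define
\[
\ell_i(u)=\langle\nabla Q_{i,\omega}(\phi_p(a_i)),\,u(a_i)\rangle .
\]
The values $u(a_i)\in W$ can be prescribed independently by Lemma~\ref{interp},
so $\ell=(\ell_1,\dots,\ell_n)$ is onto.

Let $z,z'$ be near $z_0$, and put
$\delta=d_H(A,A')+\operatorname{dist}(\omega,\omega')$. Choose $x_i\in A'$ with
$|x_i-a_i|\le\delta$. Then $x_i\in O_i$, and therefore
\begin{align*}
0&=Q_{i,\omega'}(\phi_{p'}(x_i))-Q_{i,\omega}(\phi_p(a_i))\\
 &=Q_{i,\omega}(\phi_{p'}(a_i))-Q_{i,\omega}(\phi_p(a_i))+O(\delta)\\
 &=\ell_i(p'-p)+o(|p'-p|)+O(\delta).
\end{align*}
Lemma~\ref{cone} applies.
\end{proof}

Next we measure how far the picture extends in a narrow cone. Fix a countable set
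of smooth functions $\chi$ from the unit sphere of $V$ to $[0,1]$, such that for
any point and any neighborhood of it, some $\chi$ equals $1$ at the point and is
supported in the neighborhood. A \emph{gauge} is a function
\[
q(v)=|v|\,\chi(v/|v|),\qquad q(0)=0 .
\]
It is Lipschitz, it is smooth away from $0$, and $Dq(v)v=q(v)$.

\begin{defn}\label{tiedef}
A \emph{tie of length $n$} for $(A,p)$ consists of
$\gamma\in\Sigma(\phi_p(A))$, gauges $q_1,\dots,q_n$, and points $a_i,b_i\in A$
such that, for each $i$:
\begin{enumerate}
\item[(i)] $v_i=\phi_p(a_i)$ maximizes $q_i$ on $\phi_p(A)$, and $q_i(v_i)>0$;
\item[(ii)] $\phi_p(b_i)=\gamma v_i$;
\item[(iii)] $\Gamma a_i$ contains neither $b_i$ nor any $a_j$ or $b_j$ with
$j<i$.
\end{enumerate}
\end{defn}

We do not require the maxima to be unique.

\begin{lemma}\label{tie}
Let $\F$ be any family of compact sets, and let $d\ge2n\beta$. The set of
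$p\in\PP_d$ such that $(A,p)$ has a tie of length $n$ for some $A\in\F$ has
codimension at least $n-\dim\F-\dim\Gamma$.
\end{lemma}
\begin{proof}
There are countably many choices of gauges, so we fix $q_1,\dots,q_n$. Let $Z$ be
the set of tuples $z=(A,\gamma,p,(a_i),(b_i))$ that form a tie, and let
$y=(A,\gamma)$. Using the data of a point $z_0\in Z$, define
\[
\ell_i^a(u)=Dq_i(v_i)\,u(a_i),\qquad
\ell_i^b(u)=Dq_i(v_i)\,\gamma^{-1}u(b_i),\qquad
\ell_i=\ell_i^a-\ell_i^b .
\]
Since $v_i\in\fix_V(\Sigma(a_i))$, condition (iii) and Lemma~\ref{interp} give
$u_i\in\PP_d$ with $u_i(a_i)=v_i$ which vanishes at $b_i$ and at all $a_j,b_j$
with $j<i$. Then $\ell_j(u_i)=0$ for $j<i$, while $\ell_i(u_i)=q_i(v_i)>0$. Hence
$\ell=(\ell_1,\dots,\ell_n)$ is onto.

Let $z,z'$ be near $z_0$. Put $u=p'-p$ and
$\delta=d_H(A,A')+\operatorname{dist}(\gamma,\gamma')$. Because $\gamma$
preserves $\phi_p(A)$, the number
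\[
\mu_i=\max_{x\in A}q_i(\phi_p(x))=\max_{x\in A}q_i(\gamma^{-1}\phi_p(x))
\]
has two descriptions. The first maximum is attained at $a_i$, and the second at
$b_i$. Define $\mu_i'$ from $z'$ in the same way. Some point of $A'$ is within
$\delta$ of $a_i$, so
\[
\mu_i'-\mu_i\ \ge\ q_i(\phi_{p'}(a_i))-q_i(\phi_p(a_i))-O(\delta)
\ =\ \ell_i^a(u)+o(|u|)+O(\delta).
\]
Exchanging $z$ and $z'$ gives the reverse inequality. The same argument applies
to the second description, with $b_i$ in place of $a_i$. Thus
\begin{align*}
\mu_i'-\mu_i&=\ell_i^a(u)+o(|u|)+O(\delta),\\
\mu_i'-\mu_i&=\ell_i^b(u)+o(|u|)+O(\delta).
\end{align*}
Subtracting gives \eqref{coneeq}, and Lemma~\ref{cone} applies.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $\Gamma$ be a compact Lie group, $\phi:M\to V$ any observable, and $N\ge1$.
Let $\F$ be a family of compact subsets of $M$ such that, for each $A\in\F$:
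\begin{enumerate}
\item $A$ satisfies the dichotomy and has at least $3N-2$ regular orbits;
\item $\dim W(A)\ge2$, if $N\ge2$.
\end{enumerate}
Then, for $d\ge3N\beta$, the set of $p\in\PP_d$ such that $\phi+p$ misreads at
least one member of $\F$ has codimension at least
\[
N-\dim\F-2\dim\Gamma .
\]
\end{theorem}

If the members of $\F$ have infinitely many regular orbits and $\dim W(A)\ge2$,
then $N$ is arbitrary. When $\dim\F<\infty$, the codimension therefore grows at
least linearly with $d$. This is what we mean by infinite codimension. In
particular, for large $d$, almost every $p$ gives a correct reading of all of
$\F$ at once.

\begin{proof}
A compact Lie group has countably many conjugacy classes of closed subgroups
\cite{Pal}. Applying this to $\Gamma$, and then to $\Sigma(A)$ and its normal
subgroup $T(A)$, we see that the pairs $(\Sigma(A),T(A))$ fall into countably
many conjugacy classes. An observable misreads $A$ exactly when it misreads $gA$,
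for any $g\in\Gamma$. So we may fix a pair $(\Sigma,T)$ and consider
\[
\F'=\{gA:\ g\in\Gamma,\ A\in\F,\ \Sigma(gA)=\Sigma,\ T(gA)=T\}.
\]
As $\dim\F'\le\dim\F+\dim\Gamma$, it is enough to obtain codimension at least
\[
s=N-\dim\F'-\dim\Gamma
\]
for $\F'$. Put $W=\fix_V(T)$. Suppose that $\phi_p$ misreads $A\in\F'$, and write
$K=\phi_p(A)\subseteq W$.

Suppose first that some $\gamma\notin T_V(A)$ fixes $K$ pointwise. Then
$|\gamma v-v|^2$ is a nonzero polynomial on $W$ vanishing on $K$.
Lemma~\ref{algebraic}, with $\Omega=\Gamma$ and $n=3N-2\ge N$, puts $p$ in a set
of codimension at least $s$.

Otherwise, by Lemma~\ref{forced}(a), some $\gamma\notin\Sigma_V(A)$ preserves
$K$. There is $w\in W$ with $\gamma w\notin\Sigma w$. Hence one of a fixed finite
set of homogeneous generators of the $\Sigma$-invariant polynomials on $V$, say
$P$ of degree $e\ge1$, has $P(\gamma w)\ne P(w)$. The function
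\[
h(v)=P(v)/|v|^e\qquad(v\ne0)
\]
is $\Sigma$-invariant.

We try to build a tie of length $N$ with this $\gamma$, one step at a time, and
with $h(\gamma v_j)\ne h(v_j)$ for each $j$. Suppose that $i\le N$ and that $i-1$
steps are complete. Let $c_1,\dots,c_{2i-2}$ be the numbers $h(v_j)$ and
$h(\gamma v_j)$ for $j<i$. Consider the homogeneous polynomial
\begin{equation}\label{Q}
Q(v)=\bigl(P(\gamma v)-P(v)\bigr)
\prod_{l=1}^{2i-2}\bigl(P(v)^2-c_l^2\,|v|^{2e}\bigr).
\end{equation}
We claim that $Q\not\equiv0$ on $W$. The first factor is nonzero at $w$. If
$i\ge2$, then $h$ takes different values at the points $v_1$ and $\gamma v_1$ of
$W\setminus\{0\}$. This set is connected, since $\dim W\ge2$. So $h^2$ is not
constant on it, and none of the other factors vanishes identically on $W$. This
proves the claim.

\emph{Case 1: $Q$ vanishes on $K$.} For each of the finitely many choices of $P$
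and $i$, the polynomial \eqref{Q} depends on $(\gamma,c_1,\dots,c_{2i-2})$, which
ranges over a space of dimension at most $\dim\Gamma+2N-2$. By
Lemma~\ref{algebraic}, $p$ lies in a set of codimension at least
\[
(3N-2)-\dim\F'-(\dim\Gamma+2N-2)=s .
\]

\emph{Case 2: $Q(v)\ne0$ for some $v\in K$.} Since $Q$ is homogeneous of positive
degree, there is a gauge $q_i$ with $q_i(v)>0$ such that $Q\ne0$ wherever
$q_i>0$. Let $v_i$ maximize $q_i$ on $K$. Choose $a_i,b_i\in A$ with
$\phi_p(a_i)=v_i$ and $\phi_p(b_i)=\gamma v_i$. As $Q(v_i)\ne0$, the number
$h(v_i)$ differs from $h(\gamma v_i)$ and from every $c_l$. On the other hand,
\eqref{dich} gives $h(\phi_p(x))=h(v_i)$ for every $x\in A\cap\Gamma a_i$. So
condition (iii) of Definition~\ref{tiedef} holds, and step $i$ is complete.

If Case 1 never occurs, we obtain a tie of length $N$. Lemma~\ref{tie} then puts
$p$ in a set of codimension at least $s$.
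\end{proof}

The lowest case, $N=1$, already gives an exact form of the theorem of \cite{SS}.

\begin{cor}\label{exact}
Let $\Gamma$ be finite, and let $\phi$ be an equivariant linear map onto $V$. Let
$A$ satisfy the dichotomy and have a regular point. For an open dense set of
equivariant $C^r$ maps $\psi:M\to M$, in either the strong or the compact-open
topology,
\[
\Sigma(\phi(\psi(A)))=\Sigma(A)\,T_V(A),\qquad T(\phi(\psi(A)))=T_V(A).
\]
Thus the generic picture has average symmetry $\Sigma(A)$ if and only if
$T_V(A)\le\Sigma(A)$. If this fails, no observable shows $\Sigma(A)$.
\end{cor}
\begin{proof}
Misreading by $\phi\circ\psi$ is a finite union of closed conditions on $\psi$.
For density, let $\iota:V\to M$ be an equivariant linear right inverse of $\phi$.
Let $\eta$ be a smooth invariant function of compact support which equals $1$ on
$A$. Then $\phi\circ(\psi+\eta\,\iota p)=\phi\circ\psi+p$ on $A$. Apply
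Theorem~\ref{main} to $\phi\circ\psi$, with $\F=\{A\}$ and $N=1$, and use
Lemma~\ref{forced}.
\end{proof}

\subsection{Sets which overlap their conjugates}

Attractors in a weaker sense, such as those stuck on to an invariant subspace
\cite{Ash}, can violate the dichotomy and are excluded in \cite{SS}. The next
theorem allows any overlap at non-regular points, and a limited overlap at
regular ones.

\begin{theorem}\label{overlap}
Let $\Gamma$ be finite, and let $T(A)$ be an isotropy subgroup of $V$. Write
$A^\circ$ for the set of regular points of $A$, and put
\[
X=\bigcup_{\gamma\notin\Sigma(A)}(A\cap\gamma A).
\]
Suppose that $A^\circ\not\subseteq X$, and that $A^\circ\cap X$ is empty or has
dimension less than $\dim W(A)-1$. Then, for any observable $\phi$ and
$d\ge2|\Gamma|$, we have $\Sigma(\phi_p(A))=\Sigma(A)$ and $T(\phi_p(A))=T(A)$
for all $p\in\PP_d$ outside a set of positive codimension.
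\end{theorem}
\begin{proof}
Write $\Sigma,T,W$ for the objects attached to $A$. We may assume $T\ne\Gamma$.
The set $X$ is compact and $\Sigma$-invariant, and \eqref{dich} holds for
$x\in A\setminus X$. Fix $a\in A^\circ\setminus X$. Then $\Gamma a$ misses $X$.

Let $v=\phi_p(a)$. By Lemma~\ref{interp}, $\Sigma(v)=T$ for all $p$ outside
finitely many proper affine subspaces, which we discard. Then $v\ne0$ and
$T(\phi_p(A))=T$.

We also discard those $p$ for which $v=t\phi_p(x)$ with $t\in\R$ and
$x\in A^\circ\cap X$. Apply Lemma~\ref{cone} to the solutions $z=(t,x,p)$, with
$y=(t,x)$ and $\ell(u)=u(a)-t_0u(x_0)$. This $\ell$ maps onto $W$ by
Lemma~\ref{interp}, and subtracting the equations at $z$ and $z'$ gives
\eqref{coneeq}. The discarded set therefore has codimension at least
$\dim W-1-\dim(A^\circ\cap X)>0$, or is empty.

For the remaining $p$, the open ray through $v$ misses $\phi_p(X)$, because
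non-regular points have images with isotropy larger than $T$. So there is a gauge
$q$, with $q(v)=|v|$, which vanishes on the compact set
$\{w\in\phi_p(X):|w|\ge|v|\}$ and on $\fix_V(g)$ for every $g\notin T$. Let
$v_1=\phi_p(a_1)$ maximize $q$ on $\phi_p(A)$. Then $|v_1|\ge q(v_1)\ge|v|$, so
$a_1\notin X$ and $\Sigma(v_1)=T$.

Suppose that $\gamma\notin\Sigma$ preserves $\phi_p(A)$, and choose $b_1\in A$
with $\phi_p(b_1)=\gamma v_1$. If $b_1\in\Gamma a_1$, then $b_1=\sigma a_1$ with
$\sigma\in\Sigma$. This gives $\gamma v_1=\sigma v_1$ and
$\gamma\in\sigma T\subseteq\Sigma$, a contradiction. So we have a tie of length
one, and Lemma~\ref{tie} finishes the proof.
\end{proof}

\subsection{Generic families of equations}

Let $B_j\subset M$ be the open ball of radius $j$ about $0$. For
$F\in\mathcal X$, let $\F_j(F)$ consist of the sets $A\subset B_j$ which, for
some $|\lambda|\le j$, are cycles of $f_\lambda$ or attractors of $f_\lambda$
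with rate $1/j$. When $k=0$ we include all attractors in $B_j$.

The next lemma rests on the known principle that exponential attraction gives
H\"older dependence on parameters \cite{BV}.

\begin{lemma}\label{holder}
If $\|DF\|<L$ on $\overline{B_j}\times\{|\lambda|\le j\}$, then
\[
\dim\F_j(F)\le k(1+jL)+\dim M+1 .
\]
If $k=0$, there are only countably many attractors.
\end{lemma}
\begin{proof}
A cycle is a locally Lipschitz function of a point on it, its period, and
$\lambda$. So the cycles form a family of dimension at most $\dim M+1+k$.

For an attractor, choose the neighborhood $U$ to be a finite union of closed
rational balls, so small that $f_\lambda^tU\subset B_j$ for all $t\ge0$. The pair
$(U,\lambda)$ determines the attractor, which settles the case $k=0$.

For $k\ge1$, fix $U$ and an integer $C$. Let $A,A'$ be attractors with rate $1/j$
and these data, at parameters $\lambda,\lambda'$. Put
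$\Delta=|\lambda-\lambda'|$ and suppose $0<\Delta<1$. Gronwall's inequality, or
induction in the case of maps, gives
$|f^t_\lambda x-f^t_{\lambda'}x|\le e^{Lt}\Delta$ on $U$. Hence
\[
d_H(A,A')\le 2Ce^{-t/j}+e^{Lt}\Delta .
\]
Take the least integer $t$ with $e^{-t(L+1/j)}\le\Delta$. This gives
$d_H(A,A')\le(2C+e^L)\Delta^{1/(1+jL)}$. So these attractors form a family of
dimension at most $k(1+jL)$, and there are countably many pairs $(U,C)$.
\end{proof}

We use two facts about Polish spaces \cite[21.6 and 8.41]{Kec}. Projections of
Borel sets, called analytic sets, have the Baire property. By the
Kuratowski--Ulam theorem, if a subset of a product has the Baire property and all
its sections in one direction are meager, then so is a generic section in the
other direction.

\begin{proof}[Proof of Theorem~\ref{dynamics}]
Let $\mathcal B_j$ be the set of $F$ for which $\phi$ misreads some
$A\in\F_j(F)$ satisfying \eqref{large}. We must show that each $\mathcal B_j$ is
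meager.

First, $\mathcal B_j$ is analytic. Membership of $A$ in $\F_j(F)$ is witnessed by
a parameter $\lambda$, a point $x\in A$ with $\omega(x)=A$, and either a period
or one of the countably many data $U,C$ above. The conditions on these witnesses
are Borel. Meeting infinitely many group orbits is a $G_\delta$ condition on $A$.
The groups $\Sigma(A)$ and $T(A)$ are upper semicontinuous, hence Borel,
functions of $A$. Finally, a misreading is witnessed by a pair
$(\gamma,v)\in\Gamma\times W(A)$ satisfying Borel conditions.

Fix an integer $L$. Let $\mathcal U\subset\mathcal X$ be the open set of $F$ with
$\|DF\|<L$ on $\overline{B_{j+1}}\times\{|\lambda|\le j+1\}$. These sets cover
$\mathcal X$ as $L$ varies, so it suffices to show that
$\mathcal B_j\cap\mathcal U$ is meager. Choose an integer
\[
N>k\bigl(1+(j+1)L\bigr)+\dim M+1+2\dim\Gamma,
\]
and put $d=3N\beta$. Let $\iota$ be an equivariant linear right inverse of
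$\phi$, and let $\eta$ be a smooth invariant function of compact support which
equals $1$ on $B_{j+1}$. For $p$ in a small open ball $E\subset\PP_d$ about $0$,
\[
\psi_p=\mathrm{id}+\eta\,\iota p
\]
is an equivariant diffeomorphism that moves each point by less than $1$. Let
$\Psi_pF$ be the family obtained by conjugating each $f_\lambda$ with $\psi_p$,
or pushing it forward in the case of vector fields. Each $\Psi_p$ is a
homeomorphism of $\mathcal X$. The map $(p,F)\mapsto\Psi_pF$ is continuous, and
$\Psi_p^{-1}F\to F$ as $p\to0$.

Conjugation by $\psi_p$ preserves attractors, rates, cycles, both symmetry
groups, and condition \eqref{large}. Suppose that $F\in\mathcal U$ and
$\Psi_pF\in\mathcal B_j$. The misread set is then $\psi_p(A)$ for some
$A\in\F_{j+1}(F)$ satisfying \eqref{large}. Since $\phi(\psi_p(A))=\phi_p(A)$,
the observable $\phi_p$ misreads $A$. By Lemmas~\ref{attr} and~\ref{holder} and
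Theorem~\ref{main}, for each $F\in\mathcal U$ these $p$ form a set of positive
codimension, hence a meager set.

Apply the Kuratowski--Ulam theorem to the analytic set
$\{(p,F)\in E\times\mathcal U:\Psi_pF\in\mathcal B_j\}$. It gives a sequence
$p_n\to0$ such that each $\mathcal U\cap\Psi_{p_n}^{-1}\mathcal B_j$ is meager.
Then each $\Psi_{p_n}(\mathcal U)\cap\mathcal B_j$ is meager. The sets
$\Psi_{p_n}(\mathcal U)$ cover $\mathcal U$, because $\Psi_{p_n}^{-1}F\to F$.
Hence $\mathcal B_j\cap\mathcal U$ is meager.

For $k=0$ and finite $\Gamma$, repeat the argument with all attractors in $B_j$,
omitting \eqref{large}. They form a countable family, and each has a regular
point, so Theorem~\ref{main} applies with $N=1$.
\end{proof}

\section{Examples}

\subsection{Limits of the theorems}

In these examples $\Gamma=\Z_2$, the space $V$ is faithful, and each set has
trivial symmetry.

\begin{example}[One dimension is not enough]
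Let $\Gamma$ act by $\pm I$ on $\R^3$, and let $\phi(x)=x_1$. Take a family of
odd vector fields which, for $|\lambda|\le1$, has the hyperbolic attracting cycle
$\{(x_1-\lambda)^2+x_2^2=1,\ x_3=1\}$. Its picture is an interval with midpoint
$\lambda$. In every nearby family the midpoint varies continuously and changes
sign, so the picture is symmetric at some parameter value. Thus $\dim W(A)\ge2$
cannot be dropped from Theorem~\ref{dynamics}.
\end{example}

\begin{example}[Finite attractors]
Let the generator act by $\operatorname{diag}(-1,1,-1)$, and let
$\phi(x)=(x_1,x_2)$. The image of a hyperbolic sink at $(\lambda,0,1)$ crosses
the mirror $x_1=0$, and it does so in every nearby family. Thus the other half of
\eqref{large} cannot be dropped either.

More generally, let $A$ consist of $n$ points in distinct free orbits. The
condition $\phi_p(A)=\{0\}$ has codimension $2n$ for large $d$. So the number of
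regular orbits in Theorem~\ref{main} must grow at least linearly with $N$.
\end{example}

\begin{example}[The family must be restricted]
Let $\Gamma$ act by $\pm I$ on $\R^3$. An observable that is $C^1$ close to
$(x_1,x_2)$ maps the disc $\{x_1^2+x_2^2\le4,\ x_3=1\}$ diffeomorphically onto a
region containing the unit circle. The preimage of this circle in the disc is a
closed curve which satisfies the dichotomy and is misread. So no such observable
reads all these curves correctly.
\end{example}

\begin{example}[The overlap bound is sharp]
Let $\Gamma$ act by $\pm I$ on $\R^m\times\R$, let $V=\R^m$, and put
\[
A=\{(v,\,1-|v|^2):|v|\le1\}.
\]
All points of $A$ are regular. The overlap $X$ is the rim, of dimension exactly
$m-1$. Any observable $C^1$ close to the projection onto $V$ embeds $A$ as the
region bounded by the image of $X$. That image is symmetric, and hence so is the
region. The case $m=1$ is the endpoint obstruction pointed out in \cite{SS}.
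\end{example}

\subsection{Oscillators coupled in a ring}

The van der Pol rings of \cite{SS} have $M=\R^{2n}$ and
$\Gamma=\mathbf D_n\times\Z_2$, generated by the shift $\rho$, a reflection
$\kappa$ and the sign change $\sigma$. Let $V_m$ be the $m$th Fourier mode of the
positions, and consider attractors with $T(A)=\mathbf 1$.

For odd $n$ the plane $V_1$ is faithful, so a correct reading in $V_1$ shows
$\Sigma(A)$. For even $n$ its kernel is $\langle\rho^{n/2}\sigma\rangle$. By
Lemma~\ref{forced}, a correct reading in $V_1$ then shows exactly
$\Sigma(A)\langle\rho^{n/2}\sigma\rangle$, while one in $V_0\oplus V_1$ shows
$\Sigma(A)$. In all these cases $\dim W(A)\ge2$. Theorem~\ref{dynamics} therefore
covers all nonconstant, exponentially attracting attractors of this kind
throughout a generic family of equivariant equations.

The van der Pol equations themselves form one particular four-parameter family
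$F$, which need not be generic. Theorem~\ref{main} and Lemma~\ref{holder} still
apply to it. For each $j$ there is a degree $d$ such that, for almost every
$p\in\PP_d$, the single observable $\phi+p$ correctly reads every member of
$\F_j(F)$ satisfying \eqref{large}. The correction $p$ can be arbitrarily small.

\section{Conclusion}

The symmetry of a typical picture is the forced symmetry $\Sigma_V(A)$, which for
a finite group is $\Sigma(A)\,T_V(A)$. Further symmetry can be unavoidable in
one-parameter families when the attractor is finite or the picture is
one-dimensional. For infinite attractors seen in two or more dimensions it has
infinite codimension. This suggests that a parameter scan should display whole
trajectories in a plane, even when a line or a finite section would suffice at a
single parameter value.

Two limitations remain. We do not know whether exponential attraction can be
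removed from Theorem~\ref{dynamics} when $k\ge1$; it is used only to bound the
dimension of the family of attractors. Also, the results concern exact symmetry,
and do not say how much data is needed to see an asymmetry.

\end{document}
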